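\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\gstar}{G^\ast}
\newcommand{\csastar}{CSA$^\ast$}
\newcommand{\calg}{{\cal G}}
\newcommand{\calp}{{\cal P}}
\newcommand{\X}{\mathfrak X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\That}{\widehat T}
\newcommand{\Fix}{\mathop{\rm Fix}}
\newcommand{\pf}{\par\medskip\noindent\underline{Proof}. }
\newcommand{\rem}{\par\medskip\noindent\underline{Remark}. }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\begin{document}
\title{CSA groups and arbitrary free constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In a torsion-free hyperbolic group, a limit group, or a group acting freely
on a $\Lambda$-tree, the maximal abelian subgroups are malnormal. Myasnikov
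and Remeslennikov \cite{MR} made this property the definition of a class of
groups, which now plays a basic part in the study of equations, tensor
completions and JSJ decompositions. Many groups in the class are built by
amalgamated products and HNN-extensions, but neither construction preserves
the class in general. In this article we determine exactly when they do. Our
criterion applies to every graph of groups, with no assumption on the graph or
on the edge groups.

\begin{defn}
A subgroup $H$ of $G$ is {\em malnormal} if $H\cap H^g\neq1$ implies $g\in H$,
where $H^g=g^{-1}Hg$. A {\em CSA-group} is a group whose maximal abelian
subgroups are malnormal. A {\em \csastar-group} is a CSA-group with no
involution.
\end{defn}

\begin{defn}
Let $\phi:A\to B$ be an isomorphism between subgroups of $G$. The
HNN-extension
$$\gstar=\langle G,t\mid t^{-1}at=\phi(a),\ a\in A\rangle$$
is {\em separated} if $A$ meets every $G$-conjugate of $B$ trivially. It is
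{\em strictly separated} if the same holds with $B$ replaced by the smallest
malnormal subgroup $\mbox{\rm mal}_G(B)$ containing it.
\end{defn}

Gildenhuys, Kharlampovich and Myasnikov \cite[Theorem~1]{GKM} proved that
$\gstar$ is \csastar\ provided that $G$ is \csastar, the extension is strictly
separated, $A$ is malnormal, and $B$ is normal in $\mbox{mal}_G(B)$. They
showed by examples that these conditions are not necessary, found the exact
conditions when $A$ and $B$ are abelian, and treated some trees of groups.
Champetier and Guirardel \cite[Appendix~A]{CG} gave a criterion for graphs of
groups with abelian edge groups. It is expressed in terms of cylinders in the
Bass--Serre tree; see also \cite{GL}. For nonabelian edge groups the results
known to us are sufficient conditions involving malnormality. The most recent
are those of Al-Raisi and Shahryari \cite{AS}, who replace abelian groups by
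other varieties and require both associated subgroups to be malnormal.

Section~\ref{partitions} prepares the proof, and section~\ref{graphs} contains
the main result, Theorem~\ref{main}. To a graph $\calg$ of CSA-groups we attach
a graph of abelian groups $\Delta(\calg)$. Its vertices and edges are the
conjugacy classes of maximal abelian subgroups of the vertex and edge groups.
If there are no involutions, then $\pi_1(\calg)$ is CSA if and only if
\begin{itemize}
\item[1)] $\Delta(\calg)$ contains none of three explicit finite
configurations, and
\item[2)] no hyperbolic element centralizes a nonabelian subgroup of an edge
stabilizer.
\end{itemize}
The theorem also settles the case with involutions. The graph $\Delta(\calg)$
extends the construction of Champetier and Guirardel, and the first condition
is modelled on theirs. With nonabelian edge groups, however, the analogues of
their cylinders can overlap along whole lines, and the first condition is no
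longer sufficient. The second condition is exactly what is missing.

In section~\ref{HNN} we write the criterion out for HNN-extensions in terms of
$G$ and $\phi$ (Theorem~\ref{hnn}). It takes a particularly simple form when
$A$ is malnormal (Theorem~\ref{malhnn}). One consequence is that
\cite[Theorem~1]{GKM} holds for all separated extensions with $A$ malnormal,
without any condition on $\mbox{mal}_G(B)$. Another is that $A$ is malnormal
in a \csastar-group $G$ if and only if every amalgam $G\ast_AH$ with a
\csastar-group $H$ is CSA.

A torsion-free one-relator group is CSA if and only if it contains neither
$F_2\times\Z$ nor a nonabelian Baumslag--Solitar group $B_{1,n}$
\cite[Theorem~7]{GKM}. Related results hold for groups of cohomological
dimension two \cite{GKL} and for virtually free-by-cyclic groups \cite{KM}.
In section~\ref{obstacles} we prove the same characterization for all graphs
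of torsion-free hyperbolic groups. We also show that Theorem~\ref{main} cannot
be replaced by an algorithm, even for separated HNN-extensions of hyperbolic
groups with finitely generated associated subgroups. We leave open whether
there is an algorithm when the base group is free. Section~\ref{varieties}
gives a necessary and sufficient condition in the setting of \cite{AS}.

\section{Malnormal partitions and actions on trees}\label{partitions}

Here we study when partitions of the vertex stabilizers of a tree extend to a
partition of the whole group. Commutativity is not needed for this.

\begin{defn}
A {\em malnormal partition} of a group $H$ is a family $\calp$ of nontrivial
malnormal subgroups, closed under conjugation, such that each nontrivial
element of $H$ lies in exactly one member of $\calp$.
\end{defn}

If $K\leq H$, the nontrivial groups $P\cap K$, $P\in\calp$, form a malnormal
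partition of $K$, the {\em restriction} of $\calp$. We shall often use the
fact that a malnormal subgroup contains the centralizer of each of its
nontrivial elements. The following lemma is well known.

\begin{lemma}\label{basic}
\begin{enumerate}
\item A group is CSA if and only if it has a malnormal partition with abelian
members. The members are then its nontrivial maximal abelian subgroups. In
particular, subgroups of CSA-groups are CSA.
\item A CSA-group containing an involution is abelian.
\end{enumerate}
\end{lemma}

\pf 1. An abelian malnormal subgroup equals the centralizer of each of its
nontrivial elements. Both implications follow. For subgroups, restrict the
partition.

2. Two distinct involutions $i,j$ both invert $ij\neq1$, so both lie in the
member of the partition containing $ij$. Hence one member contains all the
involutions. It is normal and malnormal, so it is the whole group. \qed

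All actions on trees are simplicial and without inversions, and $G_x$ denotes
the stabilizer of $x$. We use the following facts from
\cite[Chapter~I]{Serre}. The fixed set of an elliptic element is a subtree
meeting every invariant subtree. The axis of a hyperbolic element lies in
every invariant subtree. Elements of finite order are elliptic, and the
product of two elliptic elements without a common fixed vertex is hyperbolic.

An element commuting with a hyperbolic element $h$ acts on the axis of $h$ as
a translation. Hence the elliptic elements commuting with $h$ fix the axis
pointwise and form a subgroup. We denote this subgroup by $K(h)$.

Let $G$ act on a tree $T$. Suppose that for every vertex or edge $x$ we have a
malnormal partition $\calp_x$ of $G_x$, that $\calp_{gx}=g\calp_xg^{-1}$ for
all $g\in G$, and that $\calp_e$ is the restriction of $\calp_v$ whenever $v$
is an endpoint of $e$. Define a graph $\That$ as follows. Its vertices are the
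pairs $(v,M)$ with $M\in\calp_v$, and its edges are the pairs $(e,N)$ with
$N\in\calp_e$. The endpoints of $(e,N)$ are the two pairs $(v,M)$ such that
$v$ is an endpoint of $e$ and $N\leq M$.

The group $G$ acts on $\That$, and the stabilizer of $(x,P)$ is $P$, since $P$
is its own normalizer in $G_x$. An edge $(e,N)$ at $(v,M)$ is determined by
$e$, because $N=M\cap G_e$. So the projection $\That\to T$ takes reduced paths
to reduced paths. Therefore every component $Y$ of $\That$ is a tree, and it
embeds in $T$ equivariantly for its stabilizer $G_Y$. We call the groups $G_Y$
the {\em blocks}.

\begin{lemma}\label{elliptic}
A nontrivial elliptic element $a$ stabilizes exactly one component $Y(a)$ of
$\That$. We have $gY(a)=Y(gag^{-1})$ for all $g\in G$. In particular, the
block $G_{Y(a)}$ contains the centralizer of $a$.
\end{lemma}

\pf For each vertex or edge $x$ fixed by $a$, let $P_x$ be the member of
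$\calp_x$ containing $a$. The fixed set of $a$ is connected, so all the pairs
$(x,P_x)$ lie in one component $Y(a)$, and $a$ stabilizes it. If $a$
stabilizes a component $Y$, then it fixes a vertex of the image of $Y$ in $T$,
and hence a vertex $(v,M)$ of $Y$. Then $a\in M$, so $M=P_v$ and $Y=Y(a)$. The
other assertions follow from uniqueness. \qed

\begin{prop}\label{extend}
\begin{enumerate}
\item Suppose that the $\calp_x$ are the restrictions of a malnormal partition
$\calp$ of $G$. Then each block lies in a member of $\calp$, and
$G_Y\cap G_{Y'}=1$ whenever $Y\neq Y'$.
\item Suppose that $G$ has no involution and that $G_Y\cap G_{Y'}=1$ whenever
$Y\neq Y'$. Then the blocks, together with some infinite cyclic groups
generated by hyperbolic elements, form a malnormal partition of $G$.
\end{enumerate}
\end{prop}

\pf 1. Assign to a vertex $(v,M)$ the member of $\calp$ containing $M$. The
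stabilizers of adjacent vertices intersect nontrivially, so the same member
$P$ is assigned to all vertices of a component $Y$. Thus $G_Y$ normalizes $P$,
and $G_Y\leq P$.

Let $1\neq h\in G_Y\cap G_{Y'}$. If $h$ is elliptic, then $Y=Y'$ by
Lemma~\ref{elliptic}. Otherwise choose a vertex $v$ on the axis of $h$. There
are vertices $(v,M)$ of $Y$ and $(v,M')$ of $Y'$. Both blocks lie in the
member $P$ containing $h$, so $M=P\cap G_v=M'$, and again $Y=Y'$.

2. The blocks are nontrivial and are permuted by conjugation. They are
malnormal, since $G_Y\cap gG_Yg^{-1}=G_Y\cap G_{gY}$ is trivial unless $gY=Y$.

Let $h\neq1$ lie in no block. By Lemma~\ref{elliptic} it is hyperbolic. By
malnormality, no nontrivial power of $h$ lies in a block. The subgroup
$$E(h)=\{\,g\in G\mid gh^mg^{-1}=h^n\mbox{ for some }m,n\neq0\,\}$$
preserves the axis $L$ of $h$. Suppose that $1\neq k\in E(h)$ fixes $L$
pointwise and that $kh^mk^{-1}=h^n$. Comparing translations of $L$ gives
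$m=n$. But then $h^m\in G_{Y(k)}$ by Lemma~\ref{elliptic}, a contradiction.
So $E(h)$ embeds in the infinite dihedral group $\mbox{Aut}(L)$. Having no
involution, it is infinite cyclic.

Any nontrivial $h'\in E(h)$ has a nontrivial power in common with $h$. Hence
$h'$ lies in no block, and $E(h')=E(h)$. It follows that the groups $E(h)$
meet the blocks trivially, and that two of them either coincide or meet
trivially. They are permuted by conjugation. Finally, an element conjugating
one nontrivial element of the cyclic group $E(h)$ to another belongs to $E(h)$
by definition. So $E(h)$ is malnormal. \qed

\section{Graphs of CSA-groups}\label{graphs}

We now describe the blocks in terms of the graph of groups and prove the main
theorem. Graphs may be infinite. The monomorphisms from an edge group to the
groups at its two ends are called {\em attaching maps}.

\begin{defn}
Let $\calg$ be a connected graph of groups with CSA vertex groups. In each
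vertex or edge group choose representatives of the conjugacy classes of
nontrivial maximal abelian subgroups. The {\em derived graph} $\Delta(\calg)$
has a vertex with group $M$ for each representative $M$ in a vertex group, and
an edge with group $N$ for each representative $N$ in an edge group.

Let $\alpha:G_e\to G_v$ be an attaching map of $\calg$ and $N$ a
representative in $G_e$. There is a unique representative $M$ in $G_v$ such
that $\alpha(N)^g\leq M$ for some $g\in G_v$. The corresponding end of the
edge $N$ is attached to the vertex $M$ by the map $n\mapsto\alpha(n)^g$.
\end{defn}

This map does not depend on $g$, because $M$ is malnormal and abelian. The
derived graph is usually disconnected.

\begin{defn}
A graph of abelian groups is {\em collapsible} if its edges can be oriented so
that:
\begin{itemize}
\item[1)] each vertex is the origin of at most one edge;
\item[2)] the attaching map at the origin of each edge is bijective, so that
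the edge defines a monomorphism from the group at its origin to the group at
its terminus;
\item[3)] the composite of these monomorphisms around any directed circuit is
the identity.
\end{itemize}
\end{defn}

Here a {\em circuit} is a subgraph homeomorphic to a circle. If all attaching
maps on a circuit are bijective, going once round it gives an automorphism of
a vertex group, its {\em monodromy}.

\begin{lemma}\label{abelian}
For a graph of abelian groups the following are equivalent.
\begin{enumerate}
\item Every component has abelian fundamental group.
\item The graph is collapsible.
\item The graph contains none of the following configurations:
\begin{itemize}
\item[{\rm(O1)}] a reduced path $e_1\cdots e_n$, $n\geq1$, such that neither
the attaching map at the beginning of $e_1$ nor the one at the end of $e_n$ is
surjective;
\item[{\rm(O2)}] a circuit which has a nonsurjective attaching map or has
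nontrivial monodromy;
\item[{\rm(O3)}] two different circuits in one component.
\end{itemize}
\end{enumerate}
\end{lemma}

\pf We may assume that the graph is connected. Let $H$ be its fundamental
group and $Y$ its Bass--Serre tree.

$1\Rightarrow2$. If $H$ contains a hyperbolic element, it fixes the attracting
end of its axis. If all elements of $H$ are elliptic, then $H$ fixes a vertex
or an end \cite{Tits}. Orient all edges of $Y$ towards the fixed vertex or
end. This orientation is $H$-invariant, and at most one edge leaves each
vertex $y$, so $H_y$ fixes that edge. This gives the first two conditions in
the quotient. The composite around a directed circuit is induced by
conjugation in $H$, so it is the identity.

$2\Rightarrow3$. In a reduced path, an edge traversed backwards cannot be
followed by an edge traversed forwards, since two edges would then leave one
vertex. This excludes (O1), where the first edge must be traversed backwards
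and the last one forwards. It also shows that every circuit is directed.
Monomorphisms whose composite is the identity are all bijective, so (O2) is
excluded. Finally, a finite connected subgraph has no more edges than
vertices, and this excludes (O3).

$3\Rightarrow1$. The group $H$ is the directed union of the fundamental groups
of finite connected subgraphs, so we may assume that the graph is finite. A
vertex of valence one whose attaching map is surjective can be deleted, with
its edge, without changing $H$. Do this as long as possible. If two vertices
of valence one remained, a reduced path joining them would be of type (O1). If
exactly one remained, there would be a circuit. The path from that vertex to
the circuit, round it and back would be of type (O1). So none remains. Since
(O3) is absent, the graph is a point or a circuit. Since (O2) is absent, $H$
is $M$ or $M\times\Z$ for a vertex group $M$. \qed

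\begin{theorem}\label{main}
Let $G$ be the fundamental group of a connected graph of groups $\calg$. Then
$G$ is CSA if and only if all vertex groups are CSA and the following
conditions hold.
\begin{itemize}
\item[{\rm(C1)}] The derived graph $\Delta(\calg)$ is collapsible.
\item[{\rm(C2)}] The group $K(h)$ is abelian for every element $h$ that is
hyperbolic on the Bass--Serre tree.
\item[{\rm(C3)}] Either no vertex group contains an involution, or $\calg$ is
itself a collapsible graph of abelian groups.
\end{itemize}
If $G$ is \csastar, then each of its nontrivial maximal abelian subgroups is
either conjugate to the fundamental group of a component of $\Delta(\calg)$,
or is infinite cyclic and generated by a hyperbolic element.
\end{theorem}

\pf The vertex groups of a CSA-group are CSA, so we assume this throughout.
Let $T$ be the Bass--Serre tree, and let $\calp_x$ be the set of nontrivial
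maximal abelian subgroups of $G_x$. By Lemma~\ref{basic} these partitions
satisfy the assumptions of section~\ref{partitions}.

Two pairs $(x,P)$ and $(x,P')$ lie in the same $G$-orbit exactly when $P$ and
$P'$ are conjugate in $G_x$. The attaching maps of the quotient graph of
groups of $\That$ are the inclusions $N\leq M$, transported by conjugation to
orbit representatives. So this quotient is $\Delta(\calg)$. By Bass--Serre
theory, the blocks are, up to conjugacy, the fundamental groups of the
components of $\Delta(\calg)$. By Lemma~\ref{abelian}, condition (C1) therefore
says that all blocks are abelian.

Suppose that $G$ is CSA. The $\calp_x$ are the restrictions of its partition
into maximal abelian subgroups. By Proposition~\ref{extend}(1) the blocks are
abelian, which is (C1). The centralizer of $h\neq1$ is abelian, which gives
(C2). If a vertex group contains an involution, then $G$ is abelian by
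Lemma~\ref{basic}, and Lemma~\ref{abelian} applied to $\calg$ gives (C3).

Conversely, suppose that (C1)--(C3) hold. In the second alternative of (C3),
$G$ is abelian and hence CSA. In the first, $G$ has no involution. We verify
the remaining hypothesis of Proposition~\ref{extend}(2).

Let $1\neq h\in G_Y\cap G_{Y'}$. If $h$ is elliptic, then $Y=Y'$ by
Lemma~\ref{elliptic}. If $h$ is hyperbolic, take $v$ on its axis, and vertices
$(v,M)$ of $Y$ and $(v,M')$ of $Y'$. Both blocks are abelian, so $M$ and $M'$
lie in $K(h)$. By (C2) they generate an abelian subgroup of $G_v$. Maximality
gives $M=M'$, and so $Y=Y'$.

Proposition~\ref{extend}(2) now provides a malnormal partition of $G$ into
blocks and infinite cyclic groups. All its members are abelian. By
Lemma~\ref{basic}, $G$ is CSA and these members are its nontrivial maximal
abelian subgroups. \qed

Condition (C2) is automatic if the edge groups are abelian. It also follows
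from (C1) when $\Delta(\calg)$ is a forest. Indeed, the proof of
Lemma~\ref{abelian} shows that blocks then consist of elliptic elements, so
$K(h)=1$ by Lemma~\ref{elliptic}.

The next corollary applies in particular to acylindrical actions, a case which
may be familiar to specialists.

\begin{coro}\label{ray}
Let $G$ act on a tree with \csastar\ vertex stabilizers. If no nontrivial
element fixes a ray pointwise, then $G$ is \csastar.
\end{coro}

\pf Conditions (C2) and (C3) are clear. Suppose that the derived graph has a
path of type (O1), and take a shortest one. All its attaching maps are
bijective except the two extreme ones. It therefore lifts to a reduced path in
$\That$ whose edges have a common stabilizer $N\neq1$, properly contained in
the stabilizers $M,M'$ of the endpoints. Elements $m\in M-N$ and $m'\in M'-N$
have no common fixed vertex in $T$. So $mm'$ is hyperbolic. It commutes with
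$N$, and thus $N$ fixes a line, a contradiction.

Suppose that there is a circuit. Since (O1) is absent, it can be traversed in
a direction in which the attaching map at the beginning of every edge is
bijective. Going round it forever and lifting to $\That$, we obtain a ray
along which the vertex stabilizers increase. The first of them fixes the ray,
again a contradiction. So (C1) holds by Lemma~\ref{abelian}. \qed

\rem No condition in Theorem~\ref{main} can be omitted. Each of the following
groups is not CSA, and each splitting fails for only the reason stated.
\begin{itemize}
\item[1)] The amalgam $\langle x,y\mid x^2=y^3\rangle$ has (O1).
\item[2)] The HNN-extension $\langle x,t\mid x^t=x^{-1}\rangle$ has (O2).
\item[3)] The double HNN-extension $\langle x,s,t\mid x^s=x^t=x\rangle$ has
(O3).
\item[4)] The HNN-extension $F_2\times\Z$ of $F_2$, with $\phi$ the identity,
violates (C2). Its derived graph is a disjoint union of loops with trivial
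monodromy, and so is collapsible.
\item[5)] The free product $\Z/2\ast\Z/2$ violates (C3).
\end{itemize}

\section{HNN-extensions and amalgamated products}\label{HNN}

We translate Theorem~\ref{main} into statements about the base groups. In this
section $G$ is the base of an HNN-extension $\gstar$ relative to
$\phi:A\to B$.

Let $G$ be CSA, and write $\Delta(\phi)$ for the derived graph. Its vertices
are the conjugacy classes of nontrivial maximal abelian subgroups of $G$. Each
$A$-conjugacy class of nontrivial maximal abelian subgroups $N$ of $A$ gives
one edge, running from the class of $C_G(N)$ to that of $C_G(\phi(N))$.

For a reduced word $w=g_0t^{e_1}g_1\cdots t^{e_n}g_n$, let $\theta_w$ be the
partial map of $G$ obtained by conjugating by $g_0$, applying $\phi^{e_1}$,
conjugating by $g_1$, and so on. By Britton's lemma, $\theta_w(a)$ is defined
exactly when $a^w\in G$, and then $\theta_w(a)=a^w$. We write $\Fix\theta_w$
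for its group of fixed elements. We call $w$ {\em positive} if $n\geq1$ and
all $e_i$ equal $1$.

\begin{theorem}\label{hnn}
An HNN-extension $\gstar$ is CSA if and only if $G$ is CSA and:
\begin{enumerate}
\item $\Delta(\phi)$ is collapsible;
\item $\Fix\theta_w$ is abelian for every cyclically reduced word $w$
involving $t$;
\item $G$ has no involution, or else $A=B=G$ and $\phi$ is the identity.
\end{enumerate}
\end{theorem}

\pf The hyperbolic elements are the conjugates of the cyclically reduced words
$w$ involving $t$. The axis of such a word passes through the vertex with
stabilizer $G$, so $K(w)=\Fix\theta_w$. A CSA-group with an involution is
abelian, and a single loop of abelian groups is collapsible exactly when
$A=B=G$ and $\phi$ is the identity. Now apply Theorem~\ref{main}. \qed

If $A$ is abelian and nontrivial, $\Delta(\phi)$ has a single edge, and one
recovers \cite[Theorem~5]{GKM}. If $A$ is malnormal, the derived graph can be
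eliminated from the statement.

\begin{theorem}\label{malhnn}
Let $G$ be \csastar, let $A$ be malnormal in $G$, and let $B$ be arbitrary.
Then $\gstar$ is CSA if and only if, for every positive word $w$:
\begin{enumerate}
\item whenever $\theta_w(a)$ is defined and commutes with $a$, it equals $a$;
\item $\Fix\theta_w$ is abelian.
\end{enumerate}
\end{theorem}

\pf In a CSA-group, if $a\neq1$ commutes with $a^w$, then $w$ lies in the
maximal abelian subgroup containing $a$. Moreover the centralizer of $w\neq1$
is abelian. So both conditions are necessary.

Conversely, assume both conditions. Since $A$ is malnormal, its nontrivial
maximal abelian subgroups are maximal abelian in $G$, and two of them that are
conjugate in $G$ are conjugate in $A$. Thus the natural orientation of
$\Delta(\phi)$ has the first two properties required for collapsibility. The
composite around a directed circuit is the restriction of some $\theta_w$,
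with $w$ positive, to an abelian group that it maps into itself. By condition~1
it is the identity. This proves (C1).

Orient the edge $xA$ of the Bass--Serre tree from $xG$ to $xtG$. By
malnormality, no nontrivial element fixes two edges with the same origin. Let
$h$ be hyperbolic with $K(h)\neq1$. Then no vertex of the axis of $h$ is the
origin of both of its edges on the axis. The sequence of directions along the
axis is periodic, so it must be constant. Hence $h$ or $h^{-1}$ is conjugate
to a positive word, and condition~2 gives (C2). \qed

\begin{coro}\label{sep}
A separated HNN-extension of a \csastar-group is \csastar\ as soon as one of
the associated subgroups is malnormal.
\end{coro}

\pf Replacing $t$ by $t^{-1}$ if necessary, assume that $A$ is malnormal. Let
$w$ be positive, and let $a\neq1$ lie in the domain of $\theta_w$. Then $a$
lies in a conjugate of $A$, and so does $C_G(a)$. The nontrivial element
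$\theta_w(a)$ lies in a conjugate of $B$, so it cannot commute with $a$. Both
conditions of Theorem~\ref{malhnn} follow. \qed

\begin{coro}\label{amalgam}
A subgroup $A$ of a \csastar-group $G$ is malnormal if and only if $G\ast_AH$
is CSA for every \csastar-group $H$ containing $A$.
\end{coro}

\pf If $A$ is malnormal, no nontrivial element fixes a path of length three in
the Bass--Serre tree, and Corollary~\ref{ray} applies.

Otherwise there are $1\neq a\in A$ and $g\in G-A$ with $gag^{-1}\in A$.
Amalgamate three copies $G_1,G_2,G_3$ of $G$ along $A$, and let $g_i$ be the
copy of $g$ in $G_i$. The elements $g_1^{-1}g_2$ and $g_1^{-1}g_3$ commute with
$a$. By the normal form theorem they do not commute with each other, so this
amalgam is not CSA. If $G\ast_AG$ is not CSA, take $H=G$. If it is CSA, it is
\csastar, and we take $H=G\ast_AG$. \qed

\section{Obstacles and decision problems}\label{obstacles}

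When the vertex groups are hyperbolic, every failure of (C1) or (C2) is
detected by one of the subgroups that occur for one-relator groups. We write
$B_{m,n}=\langle x,y\mid yx^my^{-1}=x^n\rangle$. Recall that a torsion-free
hyperbolic group is CSA, that its abelian subgroups are cyclic, and that its
nonabelian subgroups contain $F_2$ \cite{Gromov}.

\begin{theorem}\label{hyp}
Let $G$ be the fundamental group of a graph of torsion-free hyperbolic groups,
with arbitrary edge groups. Then $G$ is CSA if and only if it contains neither
$F_2\times\Z$ nor any $B_{1,n}$ with $n\neq0,1$.
\end{theorem}

\pf The groups listed are nonabelian and have nontrivial abelian normal
subgroups, so they are not CSA. Conversely, suppose that $G$ is not CSA. If
(C2) fails, then some $K(h)$ contains $F_2$, and
$\langle F_2,h\rangle\cong F_2\times\Z$.

If (C1) fails, then $G$ contains a nonabelian group $H$ which is the
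fundamental group of a finite graph of infinite cyclic groups. Contract, as
long as possible, edges that are not loops and have a bijective attaching map.
If an edge other than a loop remains, then $H$ contains
$\langle x,y\mid x^p=y^q\rangle$ with $p,q\geq2$. This group is $B_{1,-1}$ if
$p=q=2$, and it contains $F_2$ otherwise. If only loops remain, then $H$
either maps onto $F_2$ or is a nonabelian $B_{m,n}$. The latter is isomorphic
to some $B_{1,k}$ with $k\neq0,1$, or contains $F_2$.

We may therefore assume that $H$ contains $F_2$. Let $c$ generate a vertex
group of $H$. Every $g\in H$ satisfies $gc^rg^{-1}=c^s$ for some $r,s\neq0$,
and $g\mapsto s/r$ is a homomorphism to ${\mathbb Q}^\times$. Its kernel
contains $[F_2,F_2]$, and hence two elements freely generating a free group.
Both commute with some nontrivial power of $c$. So $H$ contains
$F_2\times\Z$. \qed

Conditions (C1) and (C2) involve infinitely many tests. The next theorem shows
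that this cannot be avoided. We use the construction of Rips \cite{Rips}: from
a finite presentation of a group $Q$ one can compute a finite presentation of
a torsion-free hyperbolic group $H$, and two elements generating a nonabelian
normal subgroup $N$, such that $H/N\cong Q$.

\begin{theorem}\label{undec}
\begin{enumerate}
\item No algorithm decides whether a separated HNN-extension of a torsion-free
hyperbolic group, with two-generator associated subgroups, is CSA.
\item There is a two-generator torsion-free CSA-group $N$ with solvable word
problem such that no algorithm decides, given $\phi\in\mbox{\rm Aut}(N)$,
whether $N\rtimes_\phi\Z$ is CSA. This remains so for inputs that are known to
satisfy {\rm(C1)} and {\rm(C3)}.
\end{enumerate}
\end{theorem}

\pf 1. Given $Q$, let $G=H\ast\bar H$ be the free product of two copies of the
Rips group. Put $A=N$, $B=\bar N$ and $\phi(n)=\bar n$. This extension is
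separated. If $Q=1$, then $N=H$, and $\gstar\cong H\ast\Z$ is CSA. If
$Q\neq1$, choose $g\in H-N$. The word $w=gt\bar g^{-1}t^{-1}$ is cyclically
reduced, and $\Fix\theta_w$ contains $N$. So $\gstar$ is not CSA. Triviality
of finitely presented groups is undecidable \cite[Chapter~IV]{LS}, and the
claim follows.

2. Fix a torsion-free finitely presented group $Q$ with unsolvable word
problem \cite{CM}, and form $H$ and $N$. For $g\in H$, let $\phi$ be
conjugation by $g$ on $N$; its values on the generators of $N$ are computable
from $g$. If $g\in N$, then $N\rtimes_\phi\Z\cong N\times\Z$ is not CSA. If
$g\notin N$, the image of $g$ in $Q$ has infinite order, so
$N\rtimes_\phi\Z\cong\langle N,g\rangle\leq H$ is CSA. An algorithm would thus
solve the word problem in $Q$.

In either case every $\theta_w$ is conjugation by an element of the CSA-group
$H$. So condition~1 of Theorem~\ref{malhnn} holds, and the proof of that
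theorem gives (C1). Condition (C3) holds because $N$ is torsion-free. \qed

\rem The associated subgroups in part~1 need not be quasiconvex. We do not
know whether the CSA-property is decidable for finite graphs of finitely
generated free groups with finitely generated edge groups. Algorithms for
certain classes in which the CSA-property implies toral relative hyperbolicity
are given in \cite{KM}.

\section{Other varieties}\label{varieties}

Let $\X$ be a variety that contains all abelian groups but not all groups.
Following \cite{AS}, a group is CS$\X$ if its maximal $\X$-subgroups are
malnormal. It is $\X$T if any two $\X$-subgroups with nontrivial intersection
generate an $\X$-subgroup. A group has both properties exactly when its
nontrivial maximal $\X$-subgroups form a malnormal partition. The restriction
of this partition to a subgroup consists of the nontrivial maximal
$\X$-subgroups of that subgroup. So section~\ref{partitions} applies to a
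group acting on a tree whose vertex stabilizers have both properties.

\begin{theorem}\label{csx}
Let $G$ act on a tree. Suppose that the vertex stabilizers are {\rm CS}$\X$
and $\X${\rm T} and have no involutions. Then $G$ is {\rm CS}$\X$ and
$\X${\rm T} if and only if every block lies in $\X$ and $G_Y\cap G_{Y'}=1$
whenever $Y\neq Y'$.
\end{theorem}

\pf Necessity is Proposition~\ref{extend}(1). For sufficiency,
Proposition~\ref{extend}(2) gives a malnormal partition of $G$ with members in
$\X$. It remains to show that each nontrivial $\X$-subgroup $S$ lies in a
member. Note that $S$ does not contain $F_2$.

If $S$ acts freely, it is free, hence cyclic, and we are done. Suppose that
$S$ has a nontrivial elliptic element. As $S$ does not contain $F_2$, it fixes
a vertex, fixes an end, or preserves a line \cite{PV}.

In the first two cases, any two nontrivial elliptic elements $a,b\in S$ fix a
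common vertex $v$. The $\X$-group $S\cap G_v$ lies in one member of $\calp_v$,
so $Y(a)=Y(b)$. By Lemma~\ref{elliptic}, $S$ stabilizes this component.

In the third case, let $K$ be the kernel of the action of $S$ on the line. If
$K$ were trivial, a nontrivial elliptic element of $S$ would be an involution.
So $K\neq1$. As before, $Y(k)$ is the same for all $1\neq k\in K$. Since $K$ is
normal in $S$, this component is $S$-invariant.

In every case $S$ lies in a block. \qed

The theorem on HNN-extensions in \cite{AS} assumes that every CS$\X$-group is
$\X$T. Under that assumption, Theorem~\ref{csx} is a necessary and sufficient
condition for the property CS$\X$ itself, for any graph of groups without
involutions. The assumption holds for the variety of nilpotent groups of class
at most $c$, for each $c\geq1$. Indeed, if two malnormal nilpotent subgroups
intersect nontrivially, each contains the centre of the other, and so they
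coincide.

\end{document}
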